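\documentclass[10pt,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact friction law of a short-range model of magnetic friction and the range of validity of the Dieterich--Ruina law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the relation between the force and the steady-state velocity for two antiferromagnetic Ising lattices with smooth surfaces, one of which is driven by a constant force. In simulations this model was reported to obey the Dieterich--Ruina law both above and below the critical temperature $T_c$. We calculate its effective potential exactly, and prove that the logarithm of the velocity per unit contact length converges to a Legendre transform of this potential when the Stokes velocity is small enough. The same exponent gives the lifetime of the stuck state for every resistance coefficient. For $T\ge T_c$, at any fixed aspect ratio, the exponent is strictly convex in the force, so the Dieterich--Ruina law holds on no interval. For $T<T_c$, in the limit of a long contact, the potential has a kink. The law then holds to leading order, with logarithmic coefficient $2T$, up to a force that we give in closed form, and it fails above this force.
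\end{abstract}

\maketitle

\section{Introduction}

How a friction law arises from microscopic motion is a basic problem of nonequilibrium physics~\cite{BC06}. Magnetic friction is a convenient setting for it, because the dissipation can be attributed entirely to spins. Depending on the model, Coulomb friction~\cite{KHW08} or a crossover between Stokes and Coulomb friction~\cite{MAHW11} is found, and Ising systems sliding at infinite velocity have been solved~\cite{Hucht09,Hilhorst11}.

At low velocity, many solid surfaces follow the Dieterich--Ruina law, whose steady-state form is
\begin{equation}
F=A\log v+B. \label{DR}
\end{equation}
It is usually attributed to thermal activation over a barrier that decreases linearly with the force~\cite{HBPCC94}. Persson \textit{et al.} proposed that a first-order transition inside the contact can supply such a barrier~\cite{Persson03}. Komatsu~\cite{K19} introduced a force-driven model of two antiferromagnetic lattices and fitted its simulated velocity to Eq.~(\ref{DR}), with the height and position of the barrier as free parameters. He later studied an infinite-range version, noting that no exact result was available for the short-range model~\cite{K20}. For a simplified infinite-range model, he found by approximations and simulations that Eq.~(\ref{DR}) is violated and that a metastable slip state appears when the resistance is small~\cite{K23}. Whether the original model also deviates from Eq.~(\ref{DR}) was left open there.

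In this study, we answer this question for smooth surfaces, in the limits specified below. We obtain the friction law without fitting parameters and prove it for the coupled dynamics, without assuming that the spins follow the lattice adiabatically. We define the model in Sec.~\ref{Model}, state and derive the friction law in Sec.~\ref{Calc}, and summarize the results and remaining problems in Sec.~\ref{Summary}.

\section{Model \label{Model}}

We consider the smooth (type-A) model of Ref.~\cite{K19}. Two square lattices of size $L\times M$, with $L$ even, are stacked to a total height $L_y=2M$. The boundary conditions are periodic along the contact and open perpendicular to it. Let $x$ be the shift of the upper lattice, with integer part $[x]$ and fractional part $r$. The Hamiltonian is
\begin{equation}
H=\sum_{\langle i,j\rangle}\sigma_i\sigma_j+\sum_{n=1}^{L}\sigma_{(n,M+1)}\left\{(1-r)\sigma_{(n+[x],M)}+r\sigma_{(n+[x]+1,M)}\right\},
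\end{equation}
where the first sum runs over nearest neighbors within each lattice. Note that $|\partial_xH|\le2L$. We put $\beta=1/T$. The critical temperature is given by $\sinh(2/T_c)=1$.

Spin $i$ flips, $\sigma\to\sigma^i$, at the Metropolis rate $c_i=\min\{1,e^{-\beta[H(x,\sigma^i)-H(x,\sigma)]}\}$. Under the force $F=Lf>0$, the shift obeys
\begin{equation}
\frac{dx}{dt}=\frac1\gamma\left(f-\frac{\partial_xH}{L}\right)+\sqrt{2D}\,R(t),\qquad D=\frac{T}{\gamma L}, \label{Langevin}
\end{equation}
where $R$ is unit white noise. This is the continuous-time form of the process simulated in Ref.~\cite{K19}. Increasing $x$ by one is equivalent to translating the lower spins by one site. With this identification, the states $\omega=(x,\sigma)$ form a compact space on which the process is irreducible. The velocity $v$ is the mean of $dx/dt$ in its unique steady state.

We take $L,L_y\to\infty$ at fixed $T,f,\gamma$, in either of two ways:
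\begin{itemize}
\item[(a)] $T\ge T_c$, and $L_y/L$ stays bounded;
\item[(b)] $T>0$ is arbitrary, and $L_y/L\to0$.
\end{itemize}
Below, $C$ and $c$ denote positive constants independent of the size and of the initial state.

Let $\mu_x$ and $Z(x)$ be the Gibbs distribution and partition function at fixed $x$. We define
\begin{equation}
u_L(x)=-\frac TL\log\frac{Z(x)}{Z(0)},\qquad V(x)=u_L(x)-fx,\qquad \Phi_L=\max_{0\le r\le1}V(r)=V(r_L).
\end{equation}
The function $u_L$ has period one. It is concave on $[0,1]$, because $H$ is linear in $r$. Hence, on the well $W=[r_L-1,r_L]$, the potential $V$ decreases to $V(0)=0$ and then increases. The stuck state is the distribution $\pi\propto e^{-\beta(H-Lfx)}$ on $W$. Its lifetime $t_W$ is the first time at which $x$ reaches an end of $W$.

\section{Calculation \label{Calc}}

\subsection{Friction law}

Let $z=\tanh\beta$. For $0<k<\pi$, define $\theta(k)\in(0,\pi)$ and $P(k)$ by
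\begin{equation}
\cot\theta=\coth2\beta\,\frac{1/\sinh2\beta-\cos k}{\sin k},\qquad
P=\left(\sin\frac\theta2\cos\frac k2+z\cos\frac\theta2\sin\frac k2\right)^2. \label{P}
\end{equation}
With $\zeta(r)=\sinh[\beta(1-2r)]/\sinh\beta$, we put
\begin{equation}
u(r)=-\frac T{2\pi}\int_0^\pi\log\left[1-P(k)+\zeta(r)^2P(k)\right]dk,\qquad
\Phi(f)=\max_{0\le r\le1}\,[u(r)-fr]. \label{u}
\end{equation}
We prove the following three statements in both limits (a) and (b).

\medskip\noindent\textbf{1. Effective potential.} $u_L$ converges to $u$ uniformly on $[0,1]$. The function $u$ is strictly concave, symmetric about $1/2$, and analytic on $[0,1/2)$. Its initial slope is
\begin{equation}
f_c\equiv u'(0)=\frac{2\coth\beta}{\pi}\int_0^\pi P\,dk=\langle\sigma_{00}\sigma_{01}\rangle+\langle\sigma_{00}\sigma_{11}\rangle, \label{fc}
\end{equation}
where the correlations are those of the infinite square-lattice ferromagnet. The slope $f_1\equiv u'(1/2-0)$ is zero for $T\ge T_c$, and for $T<T_c$ it is
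\begin{equation}
f_1=\frac{2\cosh2\beta\,(\sinh2\beta-1)}{\sinh\beta\,\sqrt{1+\sinh4\beta\,(\sinh2\beta-1)}}. \label{f1}
\end{equation}

\medskip\noindent\textbf{2. Velocity.} For each $\bar f\in(0,f_c)$ there is a number $v_*>0$, depending only on $T$ and $\bar f$, such that
\begin{equation}
\lim\frac TL\log v=-\Phi(f) \label{law}
\end{equation}
whenever $0<f\le\bar f$ and $f/\gamma\le v_*$. For $f\ge f_c$, we have $\Phi=0$, and Eq.~(\ref{law}) holds for every $\gamma$. For all $f$ and $\gamma$, $\liminf (T/L)\log v\ge-\Phi(f)$.

\medskip\noindent\textbf{3. Lifetime.} For every $\gamma>0$ and $0<f<f_c$, if the system starts from $\pi$, then $(T/L)\log t_W\to\Phi(f)$ in probability.

\medskip
Thus Eq.~(\ref{law}) holds for every $\gamma$ on some interval of weak forces, and for every $f<f_c$ when $\gamma$ is large enough. We derive $u$ in Sec.~\ref{Pot}, estimate the response of the spins in Sec.~\ref{Resp}, and treat the dynamics in Secs.~\ref{Lower} and \ref{Upper}.

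\subsection{Effective potential \label{Pot}}

Let $0\le x=r\le1$. We reverse the spins on one sublattice, and write $\sigma_n$ and $\sigma'_n$ for the new spins in rows $M$ and $M+1$. Both lattices become ferromagnetic, and the Boltzmann factor of the contact becomes
\begin{equation}
\exp\sum_n\sigma'_n(K_1\sigma_n-K_2\sigma_{n+1}),\qquad K_1=\beta(1-r),\quad K_2=\beta r .
\end{equation}
We use the Kac--Ward theorem~\cite{KW52,Lis16}. For a planar graph with bond weights $z_e$, it states that the square of the generating function of even subgraphs is $\det(1-\mathsf K)$. Here $\mathsf K_{ee'}=z_ee^{i\phi/2}$ if the directed bond $e'$ follows $e$ without reversing it, with turning angle $\phi$, and $\mathsf K_{ee'}=0$ otherwise. Drawing the cylinder as an annulus adds a sign for each winding. The wave numbers along the contact are therefore the odd multiples of $\pi/L$.

Splitting a vertex by a bond of weight one does not change the generating function. We can thus redraw the system as a stack of rings. Each ring has vertices $d_n$ with a leg pointing down and vertices $u_n$ with a leg pointing up. The bond $d_nu_n$ has weight $z_1$ and the bond $u_nd_{n+1}$ has weight $z_2$. An ordinary row has $(z_1,z_2)=(1,z)$, and the legs between ordinary rows have weight $z$. The contact is one more ring, with $(z_1,z_2)=(\tanh K_1,-\tanh K_2)$ and legs of weight one. All turning angles are $0$ or $\pm\pi/2$.

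Fix $k$ and one ring. We eliminate everything below and above the ring by Schur complements. A walk leaving through a lower or upper leg then returns with a scalar amplitude, which we call $g_-$ or $-g_+$, respectively. In the basis of right- and left-moving walks, the two vertices act as
\begin{equation}
S_d=\begin{pmatrix}1-ig_-&g_-\\ g_-&1+ig_-\end{pmatrix},\qquad
S_u=\begin{pmatrix}1-ig_+&-g_+\\ -g_+&1+ig_+\end{pmatrix}.
\end{equation}
Both have determinant one. The ring contributes the factor
\begin{align}
Q&=\det\left[1-S_d\,\mathrm{diag}(z_1,z_2e^{ik})\,S_u\,\mathrm{diag}(z_2e^{-ik},z_1)\right]\nonumber\\
&=|1-z_1z_2e^{ik}|^2+2z_1z_2(g_-+g_+)\sin k+g_-g_+|z_1+z_2e^{ik}|^2. \label{Q}
\end{align}
If the ring together with its lower environment has amplitude $g'$, then $Q=Q|_{g_+=0}\,(1+g'g_+)$. Hence the amplitude $g_m$ of $m$ ordinary rows, seen through legs of weight one, satisfies
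\begin{equation}
g_0=0,\qquad g_{m+1}=\frac{2z\sin k+z^2g_m|1+ze^{ik}|^2}{|1-ze^{ik}|^2+2z^3g_m\sin k}.
\end{equation}
The upper rows obey the same recursion, because $Q$ is symmetric in $g_\pm$. For $0<k<\pi$ all its coefficients are positive. So all the eliminations are legitimate, and by the Perron--Frobenius theorem $g_m$ converges to the positive fixed point $g$, locally uniformly in $k$. The fixed-point equation is
\begin{equation}
\frac{1-z^2g^2}{2zg}=\frac{(1+z^2)(1-z^2-2z\cos k)}{4z^2\sin k}=\cot\theta ,
\end{equation}
that is, $zg=\tan(\theta/2)$.

For the contact ring we set $g_\pm=g_M$ in Eq.~(\ref{Q}). Since $K_1+K_2=\beta$, this gives
\begin{equation}
\cosh^2\!K_1\cosh^2\!K_2\;Q=\cosh^2\!\beta+g_M^2\sinh^2\!\beta-\sinh2K_1\sinh2K_2\left(\sin\frac k2+g_M\cos\frac k2\right)^2 .
\end{equation}
This expression is even in $k$, and $\sinh2K_1\sinh2K_2=(1-\zeta^2)\sinh^2\beta$. The other factors of the determinant do not depend on $r$. We obtain, for every size,
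\begin{equation}
\frac{Z(r)}{Z(0)}=\prod_{0<k<\pi}\left[1-P_M+\zeta^2P_M\right],\qquad
P_M=\frac{z^2\left(\sin\frac k2+g_M\cos\frac k2\right)^2}{1+z^2g_M^2}. \label{product}
\end{equation}
Here $P_M\to P$, and the Cauchy--Schwarz inequality gives
\begin{equation}
0\le P_M\le 1-(1-z^2)\sin^2(k/2). \label{Pbound}
\end{equation}
For $r\ne1/2$, each factor lies in $[\zeta^2,1]$. So $u_L(r)\to u(r)$, and $u$ is analytic there. Equation~(\ref{Pbound}) shows that $u$ is also continuous at $1/2$. Since $|u_L'|\le2$, the convergence is uniform.

Next, $-u_L''=\beta\Var(\partial_rH)/L$, where
\begin{equation}
\partial_rH=\sum_na_n,\qquad a_n=\sigma'_n(\sigma_n+\sigma_{n+1}).
\end{equation}
Condition on all spins except the $\sigma'_n$ with even $n$. These are then independent and feel bounded fields. Moreover, $\sigma_n=\sigma_{n+1}$ with probability at least $c$. Hence $\Var(\partial_rH)\ge cL$, and $u''\le-c$ in the sense of distributions.

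It remains to examine $r=1/2$. As $k\to0$, $P$ tends to $0$, $1/2$, and $1$ for $T>T_c$, $T=T_c$, and $T<T_c$, respectively. In the first two cases $\sup P<1$, so $u$ is analytic at $1/2$ and $f_1=0$. For $T<T_c$, we have $\theta=\pi-\kappa k+O(k^3)$ with $\kappa=\sinh^22\beta/[\cosh2\beta\,(\sinh2\beta-1)]$. Therefore $1-P=A_0^2k^2+O(k^4)$, where
\begin{equation}
4A_0^2=1+\kappa^2-2z\kappa=\frac{1+\sinh4\beta\,(\sinh2\beta-1)}{\cosh^22\beta\,(\sinh2\beta-1)^2}.
\end{equation}
Rescaling $k$ by $|\zeta|$ and using dominated convergence with Eq.~(\ref{Pbound}), we find
\begin{equation}
u(1/2)-u(r)=\frac T{2\pi}\int_0^\pi\log\left(1+\frac{\zeta^2P}{1-P}\right)dk=\frac{T|\zeta|}{2A_0}+o(|\zeta|).
\end{equation}
Thus $f_1=1/(A_0\sinh\beta)$, which is Eq.~(\ref{f1}). The integral in Eq.~(\ref{fc}) follows by differentiating Eq.~(\ref{u}). We identify it with the correlations in the next subsection.

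\subsection{Response of the spins \label{Resp}}

Let $\mathcal E_x(\varphi)=\frac12\sum_{\sigma,i}\mu_x(\sigma)c_i[\varphi(\sigma^i)-\varphi(\sigma)]^2$. The relaxation time $\tau_L$ is the least number $\ge1$ such that $\Var_{\mu_x}\varphi\le\tau_L\mathcal E_x(\varphi)$ for all $x$ and $\varphi$. We first show that
\begin{equation}
\tau_L=e^{o(L)}. \label{tau}
\end{equation}

Suppose that some rows are frozen so that the free spins form strips of height at most $h$. We apply the canonical-path bound~\cite{Martinelli99}, flipping spins strip by strip and column by column. At each stage, at most $2h+O(1)$ bonds join treated spins to untreated ones. Exchanging the treated parts of two configurations changes their total energy by at most $4$ per such bond, whatever its sign. All rates are at least $e^{-8\beta}$. Hence the relaxation time is at most
\begin{equation}
CLL_y\,e^{8\beta h}. \label{paths}
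\end{equation}
With $h=L_y$, this proves Eq.~(\ref{tau}) in case (b).

For case (a), fix a small $\epsilon>0$, let $n=\lceil\epsilon L\rceil$, and mark the rows $y\equiv M\pmod n$. Their number $N$ is bounded. We show that they are nearly independent, using an interpolation familiar from the study of surface tension~\cite{BLP80}.

Let $G(\xi,\xi')$ be the logarithm of the partition function of a ferromagnetic slab of height $n$ or $n-1$ between fixed rows $\xi$ and $\xi'$. Multiply the $L$ vertical bonds in its middle by $s\in[0,1]$. At $s=0$, $G$ is a sum of a function of $\xi$ and a function of $\xi'$. For each of these bonds, the functions $\sigma_i+\sigma_j\pm\sigma_i\sigma_j$ are increasing. The FKG and Griffiths inequalities~\cite{FV17} then give
\begin{equation}
\left|\langle\sigma_i\sigma_j\rangle_s^{\xi\xi'}-\langle\sigma_i\sigma_j\rangle_s^{++}\right|\le\langle\sigma_i+\sigma_j\rangle_s^{++}-\langle\sigma_i+\sigma_j\rangle_s^{\xi\xi'}\le4m_n .
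\end{equation}
Here $m_n$ is the central magnetization of a square box of radius $\lfloor n/2\rfloor-3$ with plus boundary condition. It tends to zero for $T\ge T_c$, where there is no spontaneous magnetization~\cite{MW73}. Integrating over $s$, we see that $G$ is within $4\beta Lm_n$ of a sum of one-row functions. Summing over row $M+1$ preserves this property, so it also holds for the slab containing the contact.

The joint distribution $\nu$ of the marked rows is therefore within factors $e^{\pm\Delta}$ of a product distribution, with $\Delta=8\beta NLm_n=o(L)$. Let $\bar\varphi$ be the conditional mean of $\varphi$ given these rows. For a product distribution, the variance is at most the sum of the mean conditional variances in the single factors. Changing the measure twice~\cite{HS87} gives
\begin{equation}
\Var_\nu\bar\varphi\le e^{2\Delta}\sum_{l=1}^N\mu_x\left[\Var(\varphi\mid\text{marked rows except the $l$th})\right].
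\end{equation}
Equation~(\ref{paths}) with $h=2n$ applies to each term, and also to $\Var\varphi-\Var_\nu\bar\varphi=\mu_x[\Var(\varphi\mid\text{marked rows})]$. Thus $\limsup L^{-1}\log\tau_L\le16\beta\epsilon$. Since $\epsilon$ is arbitrary, Eq.~(\ref{tau}) follows.

We now estimate the resisting force $h=L^{-1}\mu_x(\varphi^2\partial_xH)$ in an arbitrary spin distribution $\varphi^2\mu_x$. For any probability measure $\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}
\mu\left|\varphi^2-\mu(\varphi^2)\right|\le2\sqrt{\mu(\varphi^2)\Var_\mu\varphi}. \label{CS}
\end{equation}
Consequently,
\begin{equation}
(h-u_L')^2\le16\tau_L\mathcal E_x(\varphi). \label{global}
\end{equation}

Near $x=0$ we need a bound without the large factor $\tau_L$. The Aizenman--Higuchi theorem~\cite{Aizenman80,Higuchi81} states that every Gibbs state of the square-lattice ferromagnet in zero field is a mixture of the plus and minus states. All Gibbs states therefore give the even function $a_n$ the same mean $\bar a$, which is the last expression in Eq.~(\ref{fc}).

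Given $\varepsilon>0$, there is a box $\Lambda_n$ of side $\ell$ around $a_n$ in which, at $r=0$, the conditional mean of $a_n$ is within $\varepsilon/2$ of $\bar a$ for every boundary condition. Otherwise, a sequence of growing boxes would produce a Gibbs state with a different mean. By continuity, the error is at most $\varepsilon$ for $0\le r\le x_0$, with some $x_0\in(0,1/2)$. Applying Eq.~(\ref{CS}) inside the box gives
\begin{equation}
|\mu_x(\varphi^2a_n)-\bar a|\le\varepsilon+4\sqrt{\mu_x(\Var_{\Lambda_n}\varphi)}.
\end{equation}
The box has a bounded relaxation time, and each spin lies in at most $\ell$ boxes. Averaging over $n$, we obtain
\begin{equation}
|h-\bar a|\le\varepsilon+C_1\sqrt{\mathcal E_x(\varphi)/L}\qquad(0<x<x_0), \label{local}
\end{equation}
where $x_0$ and $C_1$ depend only on $T$ and $\varepsilon$. This is a version of the one-block estimate of Ref.~\cite{GPV88}. For $\varphi=1$ it gives $|u_L'-\bar a|\le\varepsilon$ on $(0,x_0)$. Hence $f_c=\bar a$, which completes statement 1. In particular, $\Phi_L\to\Phi(f)$, and $\Phi(f)>0$ exactly when $f<f_c$.

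\subsection{Lower bound on the velocity, and the lifetime \label{Lower}}

We write a positive probability density on one period as $\rho(x,\sigma)=p(x)\varphi_x(\sigma)^2\mu_x(\sigma)$, where $p=\sum_\sigma\rho$. Let $h(x)$ be the resisting force in $\varphi_x^2\mu_x$, and define
\begin{gather}
J=\frac1\gamma\left(f-\frac{\partial_xH}L\right)\rho-D\partial_x\rho,\qquad j=\sum_\sigma J,\qquad q=p\,\mathcal E_x(\varphi_x),\\
I=\int\left(\sum_\sigma\frac{J^2}{D\rho}+4q\right)dx\ \ge\ \int\left(\frac{j^2}{Dp}+4q\right)dx .
\end{gather}
Separating the marginal from the conditional distribution is a standard step in coarse graining~\cite{LL10}. By definition,
\begin{equation}
\gamma j=p(f-h)-\frac TLp'. \label{flux}
\end{equation}
The function $w=\sqrt p\,e^{\beta LV/2}$ therefore satisfies
\begin{equation}
w'=-\frac{\beta L}2e^{\beta LV/2}\left[\frac{\gamma j}{\sqrt p}+\sqrt p\,(h-u_L')\right].
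\end{equation}
By Eq.~(\ref{global}), the integral of the squared bracket is at most $C\tau_LI$. Thus
\begin{equation}
|w(x)-w(y)|\le CL\sqrt{\tau_LI}\,\exp\left(\frac{\beta L}2\max_{[x,y]}V\right)\qquad(x\le y\le x+1). \label{key}
\end{equation}

We bound $I$ by an entropy balance. For $0<\lambda\le1$, let $\rho$ be the distribution at an independent exponential time $S_\lambda$ of rate $\lambda$, starting from any state $\omega$. For $\lambda=0$, let $\rho$ be the steady state. In both cases
\begin{equation}
\lambda(\rho-\delta_\omega)=-\partial_xJ+\sum_i\left[c_i(\sigma^i)\rho(\sigma^i)-c_i(\sigma)\rho(\sigma)\right]. \label{forward}
\end{equation}
This is a finite system of linear ordinary differential equations. Its solution is continuous, piecewise smooth, and positive by irreducibility.

Put $v_\lambda=\int j\,dx$. Then $v_0=v$ and $|v_\lambda|\le(f+2)/\gamma$. For $\lambda>0$, the mean displacement up to time $S_\lambda$ is $v_\lambda/\lambda$. Summing Eq.~(\ref{forward}) over $\sigma$ gives the first of the bounds
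\begin{equation}
|j-v_\lambda|\le\lambda,\qquad \sup p\le1+\int|p'|\,dx\le CL , \label{apriori}
\end{equation}
and the second follows from Eq.~(\ref{flux}).

Let $\mu\propto e^{-\beta H}$ be the normalized density on one period, and let $\psi=\log(\rho/\mu)$, so that $\partial_x\psi=\beta Lf-J/(D\rho)$. We multiply Eq.~(\ref{forward}) by $\psi$, sum, and integrate. Detailed balance and the inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ yield
\begin{equation}
I\le\beta Lfv_\lambda+\lambda\psi(\omega)-\lambda\rho(\psi)\le\beta Lfv_\lambda+C\lambda L^2. \label{entropy}
\end{equation}
The last step uses $\rho(\psi)\ge0$, $\rho\le CL$, and $\mu\ge e^{-CL^2}$.

We now take $\lambda=0$. For $0\le x\le1$ and $x\le y\le x+1$, we have $V(y)-V(x)\le\Phi_L$. Indeed, if $y\le1$ and $V(y)>V(x)$, concavity gives $V(x)\ge0$. If $y\ge1$, then $V(y)\le\Phi_L-f$ and $V(x)\ge-f$. Since $w(x+1)=e^{-\beta Lf/2}w(x)$, Eq.~(\ref{key}) gives $p(x)\le CL^2\tau_LIe^{\beta L\Phi_L}$. Integrating and using Eq.~(\ref{entropy}), we obtain
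\begin{equation}
v\ge\frac{e^{-\beta L\Phi_L}}{CL^3\tau_L}. \label{lower}
\end{equation}
This is the lower bound in statement 2. Together with $v\le(f+2)/\gamma$, it also settles the case $f\ge f_c$.

Next we consider the lifetime, for $f<f_c$. The process reflected at the ends of $W$ is reversible with respect to $\pi$. Let $\varphi>0$ be the normalized ground state of the process killed at the ends, with eigenvalue $\lambda_1$. For $\rho=\varphi^2\pi$, the quantity $I$ is four times the Dirichlet form, so $I=4\lambda_1$. In addition, $w(r_L)=0$ and $V\ge0$ on $W$. Equation~(\ref{key}) again gives $p\le CL^2\tau_LIe^{\beta L\Phi_L}$, and hence
\begin{equation}
\mathbb P_\pi(t_W>t)\le e^{-\lambda_1t},\qquad\lambda_1\ge\frac{e^{-\beta L\Phi_L}}{CL^2\tau_L}. \label{life1}
\end{equation}

For the opposite bound, take a smooth function $0\le\chi(x)\le1$ that equals one at the ends of $W$ and vanishes farther than $1/L$ from them. We can choose it so that the generator $\mathcal L$ satisfies $|\mathcal L\chi|\le CL$. As $V$ is Lipschitz, the support of $\chi$ has $\pi$-measure at most $Ce^{-\beta L\Phi_L}$. The killed process started from $\pi$ has density at most $\pi$ at all times. Dynkin's formula then gives
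\begin{equation}
\mathbb P_\pi(t_W\le t)\le\pi(\chi)+t\,\pi(|\mathcal L\chi|)\le CL(1+t)e^{-\beta L\Phi_L}. \label{life2}
\end{equation}
Equations~(\ref{tau}), (\ref{life1}), and (\ref{life2}) prove statement 3.

\subsection{Upper bound on the velocity \label{Upper}}

The lifetime alone does not determine $v$, because one escape might be followed by an exponentially long slip. We exclude this in three steps. Let $f\le\bar f<f_c$, and use Eq.~(\ref{local}) with $\varepsilon=(f_c-\bar f)/3$.

First, we show that the lattice is trapped again from any initial state. On $(0,x_0)$, we have
\begin{equation}
p(h-f)\ge2\varepsilon p-C_1\sqrt{pq/L}\ge\varepsilon p-C_2q/L,\qquad C_2=\frac{C_1^2}{4\varepsilon}.
\end{equation}
Equation~(\ref{flux}) then gives
\begin{equation}
-p'\ge\beta L\gamma j+\beta L\varepsilon p-\beta C_2q. \label{trap}
\end{equation}
Suppose that $v_\lambda\ge L^2\lambda>0$. For large $L$, Eqs.~(\ref{apriori}) and (\ref{entropy}) imply $j\ge v_\lambda/2$ and $\int q\,dx\le\beta Lfv_\lambda/2$. Integrating Eq.~(\ref{trap}) from $x\le x_0/2$ to $x_0$, we find
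\begin{equation}
p(x)\ge\frac{\beta Lv_\lambda}4(\gamma x_0-2\beta C_2f)+\beta L\varepsilon\int_x^{x_0/2}p(y)\,dy .
\end{equation}
We define $v_*=x_0/(4\beta C_2)$. If $f/\gamma\le v_*$, the first term is at least $cLv_\lambda$. Gr\"onwall's inequality gives $p(0)\ge cLv_\lambda e^{\beta L\varepsilon x_0/2}$, whereas $p(0)\le CL$. So, whether or not the supposition holds,
\begin{equation}
v_\lambda\le L^2\lambda+Ce^{-cL} \label{vl}
\end{equation}
for every initial state and every $0<\lambda\le1$.

Second, we show that the system returns to the stuck state. Fix $\lambda=1/(L^6\tau_L)$. Equations~(\ref{tau}), (\ref{entropy}), and (\ref{vl}) give
\begin{equation}
v_\lambda/\lambda\le2L^2,\qquad \tau_LI\le CL^{-3}. \label{small}
\end{equation}
For $x\in W$, the maximum of $V$ between $0$ and $x$ is $V(x)$. Equation~(\ref{key}) therefore yields
\begin{equation}
\left|\sqrt{p(x)}-\sqrt{p(0)}\,e^{-\beta LV(x)/2}\right|\le CL^{-1/2}.
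\end{equation}
The marginal of $\pi$ is proportional to $e^{-\beta LV}$, and both marginals are normalized. They thus differ by at most $CL^{-1/2}$ in the $L^1$ norm. For the spins, Eq.~(\ref{CS}) gives $\int p\,\mu_x|\varphi_x^2-1|\,dx\le\sqrt{\tau_LI}$. Hence, uniformly in the initial state,
\begin{equation}
\|\rho-\pi\|_1\le CL^{-1/2}. \label{return}
\end{equation}

Third, we use a renewal argument. Put $\Lambda=L^2e^{-\beta L\Phi_L}$, which is smaller than $\lambda$ for large $L$. Let $b(\omega)$ be the mean displacement up to time $S_\Lambda$ starting from $\omega$. Put $b_+=\max(b,0)$ and $b^*=\sup b_+<\infty$.

The minimum of $S_\Lambda$ and an independent exponential time of rate $\lambda-\Lambda$ has rate $\lambda$, and is independent of which of the two attains it. The Markov property and Eqs.~(\ref{small}) and (\ref{return}) give
\begin{equation}
b(\omega)=\frac{v_\lambda}\lambda+\left(1-\frac\Lambda\lambda\right)\rho(b)\le2L^2+\pi(b_+)+CL^{-1/2}b^* .
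\end{equation}
Before $t_W$, the displacement is at most one. Hence, by Eq.~(\ref{life2}),
\begin{equation}
\pi(b_+)\le1+b^*\,\mathbb P_\pi(t_W<S_\Lambda)\le1+Cb^*/L .
\end{equation}
These two inequalities imply $b^*\le3L^2$ for large $L$. The steady-state mean of $b$ is $v/\Lambda$, so
\begin{equation}
v\le3L^4e^{-\beta L\Phi_L}. \label{upper}
\end{equation}
Together with Eqs.~(\ref{tau}) and (\ref{lower}), this proves statement 2.

\subsection{Comparison with the Dieterich--Ruina law}

We now compare Eq.~(\ref{law}), in its range of validity, with Eq.~(\ref{DR}). Let $r_*(f)$ be the maximizer in Eq.~(\ref{u}).

For $T<T_c$ and $0<f\le f_1$, the maximizer stays at the kink, $r_*=1/2$. Then $\Phi=u(1/2)-f/2$, and
\begin{equation}
F=2T\log v+2Lu(1/2)+o(L). \label{DRexact}
\end{equation}
This is Eq.~(\ref{DR}) with $A=2T$ and $B=2Lu(1/2)$. The barrier position and height, called $\alpha$ and $u_0$ in Ref.~\cite{K19}, are thus $1/2$ and $u(1/2)$. The kink realizes the mechanism proposed in Ref.~\cite{Persson03}. We interpret it as the point where the two relative orientations of the antiferromagnetic orders exchange stability. By Eq.~(\ref{f1}), the range $f_1$ tends to $2$ as $T\to0$ and vanishes linearly as $T\to T_c$.

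For $f_1<f<f_c$, we instead have $u'(r_*)=f$, and
\begin{equation}
\Phi'(f)=-r_*(f),\qquad\Phi''(f)=\frac1{|u''(r_*)|}>0 .
\end{equation}
The exponent is not linear on any interval. Equation~(\ref{DR}) is only a tangent to it, with a force-dependent coefficient $A=T/r_*$. Since $f_1=0$ for $T\ge T_c$, this applies to the whole pinned domain in the disordered phase. Thus pinning does not require long-range order, as observed in Ref.~\cite{K19}, but an asymptotically exact Dieterich--Ruina law does.

The threshold is given by Eq.~(\ref{fc}); for example, $f_c=1/\sqrt2+2/\pi$ at $T_c$. It is the counterpart of the slow-sliding force of the ferromagnetic model, which involves the difference of the same two correlations~\cite{KHW08}. By strict concavity, $f_c$ exceeds the value $2u(1/2)$ obtained by extrapolating Eq.~(\ref{DRexact}). Just below the threshold,
\begin{equation}
\Phi(f)=\frac{(f_c-f)^2}{2|u''(0)|}+O\left((f_c-f)^3\right),
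\end{equation}
so the barrier vanishes quadratically, whereas the scaling form of Ref.~\cite{K19} assumes that it vanishes linearly.

\section{Summary \label{Summary}}

In this study, we calculated the effective potential of the short-range model of magnetic friction exactly, and proved that its Legendre transform $\Phi$ governs the motion. It gives the lifetime of the stuck state for every $\gamma$, and the steady-state velocity when $f/\gamma$ is small enough. In this regime, the Dieterich--Ruina law holds to leading order in $L$ precisely when $T<T_c$ and $f\le f_1$. At the other forces below $f_c$, it is replaced by the strictly convex law of Eqs.~(\ref{u}) and (\ref{law}).

Several problems remain. First, for $T<T_c$ we needed $L_y/L\to0$. The fixed aspect ratio simulated in Ref.~\cite{K19} is therefore covered at $T=2.5$, but not at $T=1.5$ or $2.0$. At those temperatures our argument still gives Eq.~(\ref{life2}) and the bound $\log v\ge-\beta L\Phi-8\beta L_y-o(L)$, but reversing the order of one lattice may add an extensive barrier.

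Second, $v_*$ comes from a compactness argument and is not explicit. We cannot say which of the forces simulated at $\gamma=1$ satisfy the condition of statement 2, although statement 3 needs no such condition. The slip state found at small $\gamma$ in Ref.~\cite{K23} suggests that some restriction is necessary for the steady state.

Finally, we have not treated the rough (type-B) surface or determined the subexponential prefactor of $v$. The latter would be needed for a quantitative comparison with simulations of small systems.

\end{document}
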